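\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{Def}{Definition}[section]
\newtheorem{Defprop}[Def]{Definition-Proposition}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\newenvironment{pf}{\noindent\emph{Proof:} }{\hfill$\square$\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\Qi}{Q_{\rm in}}
\newcommand{\Qo}{Q_{\rm out}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pr}{pr}

\title{The exponential growth rate of multirectangular characters of the symmetric group on long permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

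\begin{document}
\maketitle

\begin{abstract}
The formula conjectured by R.~Stanley \cite{St2} and proved by V.~F\'eray \cite{Fe} gives the asymptotics of characters of multirectangular shape on a fixed permutation. We treat permutations which move a positive proportion of the points, with cycles of bounded length. We determine the exact exponential growth rate of the characters near every such cycle type, with no restriction on the density of the support. The proof uses Hermite-Pad\'e approximants, tau functions and Morse theory.
\end{abstract}

\section{The main theorem}
Let $\chi_\lambda$ be the irreducible character of $S(n)$ indexed by $\lambda\vdash n$. Its normalised value on a permutation $\mu\in S(k)\subset S(n)$ is
$$\widehat\chi_\lambda(\mu)=\frac{n!}{(n-k)!}\,\frac{\chi_\lambda(\mu)}{\chi_\lambda(Id)}.$$
Fix positive integers $p_1,\ldots,p_r$ and $q_1>\ldots>q_r$. In the whole article, $\lambda=N\bp\times N\bq$ is the partition with $Np_i$ parts equal to $Nq_i$, and $N$ tends to infinity. We put $P=\sum p_i$ and $A=\sum p_iq_i$, so that $n=AN^2$.

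Fix also a non-empty finite set $J$ of integers larger than $1$, and let $d=\max J$. For $\bk=(k_j)_{j\in J}$, let $\mu_\bk\in S(\sum jk_j)$ have $k_j$ cycles of length $j$, and set
$$X_N(\bk)=\frac{\widehat\chi_\lambda(\mu_\bk)}{N^{\sum (j+1)k_j}}.$$
For fixed $\bk$, Stanley's formula expresses $X_N(\bk)$ as a polynomial in $1/N$. We let instead $\bk/N^2$ range over the whole simplex
$$\Delta=\Big\{\bm\in\mathbb R^J:\ m_j\geq0,\ \sum jm_j\leq A\Big\}.$$
The answer involves an algebraic curve, for which we need some notation.

\begin{itemize}
\item Define $0=a_1<b_1<a_2<\ldots<b_r<a_{r+1}$ by $b_i-a_i=q_{r+1-i}-q_{r+2-i}$ (with $q_{r+1}=0$) and $a_{i+1}-b_i=p_{r+1-i}$. Note that $\sum a_i=P+\sum b_i$.
\item For $t\in\C^d$, let $\xi_t(z)=t_1z+\ldots+t_dz^d$, and
$$\sigma_0(z)=\re\xi_t(z)+P\log|z|,\qquad \sigma_i(z)=b_i\log|z|\quad(1\leq i\leq r).$$
\item $V$ is a complex vector space with basis $(e_0,\ldots,e_r)$. The vector $e_{r+1}=e_0-e_1-\ldots-e_r$ gives a second basis $(e_1,\ldots,e_{r+1})$.
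\item A \emph{valuation} is a map $\nu:V\to[-\infty,\infty)$ such that all the sets $\{\nu\leq s\}$ are subspaces. It is \emph{split} by a basis $(v_i)$, with real weights $(h_i)$, if $\nu(\sum c_iv_i)=\max_{c_i\neq0}h_i$.
\end{itemize}

\begin{Def}
A polynomial $\cP(z,y)$, monic of degree $r+1$ in $y$, is \emph{spectral} for $t$ if $\cP(0,y)=\prod(y-a_i)$ and if there are valuations $\phi_z$ on $V$, defined for all but finitely many $z\in\C^*$, with the following properties.
\begin{enumerate}
\item[(S1)] Locally, $\phi_z$ is split by a basis independent of $z$, with harmonic weights $h_i(z)$, and $\cP(z,y)=\prod_i(y-2z\,\partial_zh_i)$.
\item[(S2)] For large $|z|$, the basis in (S1) can be taken to be $(e_0,\ldots,e_r)$.
\item[(S3)] Up to a uniformly bounded error, $\phi_z$ is split by $(e_0,\ldots,e_r)$ with weights $\sigma_i(z)$ if $|z|\geq1$, and by $(e_1,\ldots,e_{r+1})$ with weights $a_i\log|z|$ if $|z|\leq1$.
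\end{enumerate}
\end{Def}

\begin{Defprop}\label{defu}
Every $t\in\C^d\setminus\{0\}$ has exactly one spectral polynomial. Exactly one of its roots is unbounded as $z\to\infty$, and it has the form
\begin{equation}\label{y0}
y_0(z)=z\xi_t'(z)+P+\sum_{k\geq1}g_k(t)z^{-k}.
\end{equation}
There is a unique real $C^1$ function $u$ on $\C^d\setminus\{0\}$ such that $u(1,0,\ldots,0)=0$ and $2\,\partial u/\partial t_k=g_k$ for $1\leq k\leq d$.
\end{Defprop}

Let $U$ be the function on $\C^J$ obtained from $u$ by setting $t_1=1$ and the other variables outside $J$ equal to $0$. Call a cycle of dimension $|J|$ in $(\C^*)^J$ \emph{admissible} if it is homologous to the torus $\{|t_j|=1\}$. For $\bm\in\Delta$, put
\begin{equation}\label{phi}
\Phi(\bm)=\sum_{j\in J}m_j\log\frac{m_j}{e}+\inf_{\Gamma\text{ admissible}}\ \max_{t\in\Gamma}\Big(U(t)-\sum_{j\in J}m_j\log|t_j|\Big).
\end{equation}

\begin{Th}\label{mainth}
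The function $\Phi$ is finite and continuous on $\Delta$. Uniformly in $\bk$,
$$|X_N(\bk)|\leq\exp\big(N^2\Phi(\bk/N^2)+o(N^2)\big).$$
Conversely, for every $\bm\in\Delta$, there is a sequence $\bk_N$ with $\bk_N/N^2\to\bm$ and
$$|X_N(\bk_N)|=\exp\big(N^2\Phi(\bm)+o(N^2)\big).$$
\end{Th}

The last equality cannot hold for all sequences $\bk_N$: the character of a square vanishes on odd permutations. The theorem says nothing about cycles of unbounded length, or about diagrams with an unbounded number of corners.

The main step is the following limit theorem for Schur functions at arbitrary complex parameters. We write $s_\lambda(T)$ for the value of $s_\lambda$ when the $k$-th power sum is $kT_k$ for $k\leq d$, and $0$ for $k>d$.

\begin{Th}\label{schur}
The function $u$ is plurisubharmonic and its gradient is locally Lipschitz. Locally uniformly on $\C^d\setminus\{0\}$,
$$\frac1{N^2}\log\ \max_{s\in\C,\,|s|\leq1}\left|\frac{s_\lambda(Nt_1+s,Nt_2,\ldots,Nt_d)}{s_\lambda(N,0,\ldots,0)}\right|\longrightarrow u(t).$$
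\end{Th}

For fixed $\bk$, P.~Biane \cite{Bi} showed that $X_N(\bk)$ tends to $\prod R_{j+1}^{k_j}$, where the $R_j$ are the free cumulants of $\bp\times\bq$. These are the first derivatives of $u$ at $(1,0,\ldots,0)$. Indeed, lemma \ref{unique} shows that the spectral polynomial at this point is $\prod(y-a_i)-z\prod(y-b_i)$. So $1/z$ is the Cauchy transform of Kerov's transition measure at $y-P$, and $g_k=R_{k+1}$.

For long permutations, upper bounds were obtained by A.~Rattan and P.~\'Sniady \cite{RS} and, from Stanley's formula, by F\'eray and \'Sniady \cite{FS}. L.~Teyssier \cite{Te} recently proved the bound $|\chi_\lambda(\mu)/\chi_\lambda(Id)|\leq(C/\sqrt n)^{|\mu|}$ for balanced diagrams, conjectured by Moore and Russell; here $|\mu|$ is the length of $\mu$ as a product of transpositions. In our setting it gives $|X_N|\leq e^{O(N^2)}$. Theorem \ref{mainth} computes the exponent and shows that it is attained. To our knowledge, this exponent was known only in cases with a product formula, such as permutations whose cycles all have the same length \cite{FL}.

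Limits like that of theorem \ref{schur} are known for positive variables \cite{GM}, and small complex parameters are studied in \cite{No} for the related spherical integrals. For one rectangle and $d=2$, $s_\lambda$ is a generalised Hermite polynomial, whose zeros fill a two-dimensional region \cite{Bu,MR}. Such regions are the main obstacle here, since the saddle points in (\ref{phi}) may lie inside them.

Several of our tools come from earlier work. The use of Wronskians to get differential equations for Hermite-Pad\'e approximants is classical \cite{Nu}. By (S1), the periods of $y\,dz/z$ are imaginary, so $\cP=0$ is a Boutroux curve as in \cite{Be,EO}. The family $\phi_z$ is a harmonic map to a building, and the link between such maps and the WKB method is developed in \cite{KNPS}. Morse theory is applied to coefficient extraction in \cite{PW}.

Section \ref{sectii} develops these tools. Section \ref{sectiii} combines them to prove the three statements above.

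\section{Useful objects}\label{sectii}
\subsection{Valuations}
A valuation which is finite on $V\setminus\{0\}$ is a weighted flag, so any two of them are split by a common basis. Let $\nu$ and $\nu^*$ be valuations on $V$ and $V^*$. We denote by $[\nu,\nu^*]$ the supremum of the numbers $s+s'$ such that the annihilators $\{\nu\leq s\}^\perp\subset V^*$ and $\{\nu^*\leq s'\}^\perp\subset V$ are not orthogonal.

\begin{Lem}\label{bracket}
Let $(v_i)$ be a basis of $V$ and $(v_i^*)$ its dual basis.
\begin{enumerate}
\item For finitely many valuations $\nu_i,\nu_j^*$ and real numbers $c_i,c_j'$,
$$\big[\max_i(c_i+\nu_i),\ \max_j(c'_j+\nu^*_j)\big]=\max_{i,j}\big(c_i+c'_j+[\nu_i,\nu^*_j]\big).$$
\item $[\nu,\nu^*]\leq\max_i\big(\nu(v_i)+\nu^*(v_i^*)\big)$.
\item If $[\nu,\nu^*]\leq0$ and $(v_i)$ splits $\nu$, then $\nu^*(v_i^*)\leq-\nu(v_i)$.
\end{enumerate}
\end{Lem}
\begin{pf}
1. The annihilator of an intersection is the sum of the annihilators. Two sums are orthogonal exactly when their summands are pairwise orthogonal.

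2. If $s+s'$ exceeds the right side, then for each $i$ we have $\nu(v_i)\leq s$ or $\nu^*(v_i^*)\leq s'$. So $v^*(v)=\sum v^*(v_i)v_i^*(v)$ vanishes on the two annihilators.

3. Take $s<\nu(v_i)$ and $s'>-s$. Then $v_i^*\in\{\nu\leq s\}^\perp$, so $v_i^*$ is orthogonal to $\{\nu^*\leq s'\}^\perp$. This means that $\nu^*(v_i^*)\leq s'$.
\end{pf}

\subsection{Spectral polynomials}
We use two standard facts on subharmonic functions (see \cite[section 3.2]{Ho}).
\begin{itemize}
\item[(F1)] A subharmonic function which is bounded above on the complement of a finite subset of $\C$ is constant.
\item[(F2)] Let $\psi$ be bounded and subharmonic near $\infty$, and $\gamma=\limsup_{z\to\infty}\psi(z)$. As $R\to\infty$, the function $\psi(Rz)-\gamma$ and its gradient tend to $0$ in $L^1_{loc}(\C^*)$. The same holds at $0$.
\end{itemize}

\begin{Lem}\label{unique}
Let $t\neq0$. Near $\infty$, the roots of a spectral polynomial are a series of the form (\ref{y0}) and series $y_i=b_i+O(1/z)$, $1\leq i\leq r$. A spectral polynomial is irreducible over $\C(z)$, and there is at most one for each $t$.
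\end{Lem}
\begin{pf}
By (S2) and (S3), the functions $\phi_z(e_i)-\sigma_i(z)$ are harmonic and bounded near $\infty$. This gives the roots.

A monic factor which does not vanish at $y_0$ has polynomial coefficients bounded at $\infty$. Its roots are thus constant, and each is both some $b_i$ and some $a_j$. So this factor is $1$.

Let $\phi$ and $\phi'$ belong to two spectral polynomials for $t$, and put
$$\delta(z)=\max_{v\neq0}\big(\phi_z(v)-\phi'_z(v)\big).$$
This maximum is attained on any basis which splits $\phi'_z$. By (S1), $\delta$ is locally a maximum of harmonic functions $h_i-h'_j$. By (S3) it is bounded, so it is constant by (F1). Hence some $h_i-h'_j$ is constant on an open set. The two irreducible polynomials have a common root, so they are equal.
\end{pf}

\subsection{Hermite-Pad\'e approximants}\label{hp}
In paragraphs \ref{hp} and \ref{tau}, we fix a free ultrafilter on the integers $N$ and take all limits along it. Assertions which depend on $N$ are meant for a set of $N$ in the ultrafilter. Thus every sequence in a compact space converges. We also fix points $t^{(N)}\to t\neq0$ of $\C^d$, and we write
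$$\xi=\xi_{t^{(N)}},\qquad \vartheta=\frac zN\frac{d}{dz},\qquad K=(r+1)d.$$
The letter $C$ denotes constants independent of $N$, and $\|\cdot\|$ is the maximum on the unit circle.

The $NP$ integers $\lambda_j-j+NP$, $1\leq j\leq NP$, fill the intervals $[Nb_i,Na_{i+1})$. Let $\mathcal W$ be the space of germs $q$ at $0$ such that the Taylor coefficients of $qe^{N\xi}$ at these integers vanish. For $q\in\mathcal W$, we write
\begin{equation}\label{dec}
f_0=qe^{N\xi}=f_1+\ldots+f_r+f_{r+1},
\end{equation}
where $f_i$ has its exponents in $[Na_i,Nb_i)$ for $1\leq i\leq r$, and $f_{r+1}=O(z^{Na_{r+1}})$. By (\ref{dec}), $e_i\mapsto f_i$ extends to a linear map $f:v\mapsto f_v$ on $V$.

\subsubsection{A differential equation}
Call \emph{row} a linear map $v\mapsto F_v$ from $V$ to entire functions whose values $F_i=F_{e_i}$ satisfy these conditions:
\begin{itemize}
\item $F_0e^{-N\xi}$ is a polynomial of degree at most $NP+K$;
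\item $F_i$ is a polynomial of degree at most $Nb_i$ for $1\leq i\leq r$;
\item $F_i=O(z^{Na_i})$ at $0$ for $1\leq i\leq r+1$.
\end{itemize}
Compute the determinant of $r+1$ rows in each of our two bases. Since $\sum a_i=P+\sum b_i$, it has the form
\begin{equation}\label{det}
z^{N\sum a_i}\,e^{N\xi}\times(\text{polynomial of degree at most }K).
\end{equation}

The space $\mathcal W$ contains a polynomial $Q$ of degree at most $NP$ with $\|Q\|=1$. From now on, $f$ is the map attached to $Q$. Then $f,\vartheta f,\ldots,\vartheta^{r+1}f$ are rows, and their entries are at most $e^{CN}$ on each compact set. Let
$$\Psi(z):V\to\C^{r+1},\qquad v\mapsto\big(\vartheta^jf_v(z)\big)_{0\leq j\leq r},$$
and let $D$ be the polynomial in (\ref{det}) for $\det\Psi$. The linear relation between the $r+2$ rows reads
\begin{equation}\label{ode}
D\,\vartheta^{r+1}f+\sum_{j=0}^rD_j\,\vartheta^jf=0,\qquad\deg D_j\leq K.
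\end{equation}

\begin{Lem}\label{nondeg}
We have $\|D\|\geq e^{-CN}$. Outside a finite set $Z\ni0$, the function $D/\|D\|$ has a non-vanishing limit, and $y^{r+1}+\sum(D_j/D)y^j$ converges locally uniformly to some $\cP\in\C(z)[y]$ with simple roots.
\end{Lem}
\begin{pf}
Let $I$ be the set of $i\in\{1,\ldots,r\}$ with $\lim\frac1N\log\|f_i\|>-\infty$. For $i\in I\cup\{0\}$, the functions $\frac1N\log|f_i|$ are bounded in $L^1_{loc}$. Let $\omega_i$ be the limit, on the sphere, of the counting measures of the zeros of $f_i$ divided by $N$. In $L^1_{loc}$, $\vartheta f_i/f_i$ tends to
$$Y_i(z)=\int_\C\frac{z\,d\omega_i(\zeta)}{z-\zeta}+\delta_{i0}\,z\xi_t'(z).$$
Remove the discs of radius $N^{-2/3}$ around the zeros $\zeta$; their total area tends to $0$. Outside them, for $j\geq2$,
$$N^{-j}\sum|z-\zeta|^{-j}\leq N^{-1/3}\cdot N^{-1}\sum|z-\zeta|^{-1}.$$
Hence $\vartheta^jf_i/f_i\to Y_i^j$ locally in measure, for every $j$.

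For $i\in I$, $Y_i(Rz)$ tends to $\omega_i(\C)\in[a_i,b_i]$ in $L^1_{loc}$ as $R\to\infty$, while $Y_0(Rz)\to\infty$ locally in measure. So these functions are pairwise distinct on a bounded set $E$ of positive measure. By the Vandermonde formula, the Wronskian $W_I=\det(\vartheta^jf_i)_{i\in I\cup\{0\},\,0\leq j\leq|I|}$ has modulus at least $e^{-CN}$ at some point of $E$.

Now $e^{-N\xi}W_I$ is a polynomial of degree at most $N(P+\sum_Ib_i)+K$. Replacing $f_0$ by $f_{r+1}$ changes it, on compact sets, by less than $e^{-C'N}$ for every $C'$. The new function vanishes at $0$ to order at least
$$N\Big(a_{r+1}+\sum_{i\in I}a_i\Big)=N\Big(P+\sum_{i\in I}b_i+\sum_{i\notin I}(b_i-a_i)\Big).$$
If $I\neq\{1,\ldots,r\}$, all coefficients of $e^{-N\xi}W_I$ are therefore smaller than every $e^{-C'N}$, which is a contradiction. So $W_I=\det\Psi$, and $\|D\|\geq e^{-CN}$.

Finally, normalise the vector $(D_0,\ldots,D_r,D)$ to have norm $1$ and take its limit. We get a non-zero polynomial in $z$ and $y$, of degree at most $r+1$ in $y$. By (\ref{ode}), it has the $r+1$ distinct roots $Y_i(z)$ for almost every $z\in E$. So its coefficient of $y^{r+1}$ and its discriminant are non-zero. Take for $Z$ their zeros and $0$.
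\end{pf}

\subsubsection{Local solutions}
On a disc avoiding $Z$, let $y_i$ be the roots of $\cP$, let $w_i$ be primitives of $y_i/z$, and let $h_i=\re w_i$. We call a closed disc $B$ of centre $z_0$ \emph{good} if the double disc $2B$ avoids $Z$ and if $|W'(z)/W'(z_0)-1|\leq1/10$ on $2B$ for all $W=w_j-w_i$, $j\neq i$. Every point outside $Z$ is the centre of a good disc.

\begin{Lem}\label{wkb}
On a good disc $B$, we have
\begin{equation}\label{wkbeq}
\Psi(z)=\Pi_N(z)\,\diag\big(e^{Nw_{i,N}(z)}\big)\,L_N,
\end{equation}
where $L_N:V\to\C^{r+1}$ does not depend on $z$, and where $w_{i,N}\to w_i$ and $\Pi_N\to(y_i^j)_{j,i}$ uniformly on $B$.
\end{Lem}
\begin{pf}
Write (\ref{ode}) as a first order system. Conjugate it by the Vandermonde matrix of the roots of its symbol, and then by a matrix $1+O(1/N)$ which removes the bounded off-diagonal terms. On $\frac32B$ it becomes
$$Y'=\big(N\diag(w'_{i,N})+E_N\big)Y,\qquad w_{i,N}\to w_i,\quad E_N=O(1/N).$$
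Fix $i$. For $j\neq i$, Cauchy's inequality shows that $W_j=w_{j,N}-w_{i,N}$ satisfies $|(z-z_0)W_j''/W_j'|<1$ on $B$. So $W_j$ maps $B$ conformally onto a convex set. Let $z_j$ maximise $\re W_j$ on $B$, and put $W_i=0$, $z_i=z_0$. Then $Y=e^{Nw_{i,N}}x$ is a solution if
$$x_j(z)=\delta_{ij}+\int_{z_j}^ze^{N(W_j(z)-W_j(\zeta))}(E_Nx)_j(\zeta)\,d\zeta .$$
For $j\neq i$, integrate along the preimage of a segment by $W_j$. The exponential has modulus at most $1$ there. The integral operator thus has norm $O(1/N)$, and there is a solution with $x_j=\delta_{ij}+O(1/N)$. These $r+1$ solutions form a fundamental matrix.
\end{pf}

\subsubsection{The limit curve}
\begin{Prop}\label{limit}
$\cP$ is the spectral polynomial of $t$. Moreover, there is $R$ such that, on each compact subset of $\{|z|\geq R\}$, the functions $f_0,\ldots,f_r$ do not vanish and $\vartheta^jf_i/f_i\to y_i^j$ uniformly for $0\leq j\leq r$. Here the roots are numbered as in lemma \ref{unique}.
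\end{Prop}
\begin{pf}
For $z\notin Z$, define valuations on $V$ and $V^*$ by
$$\phi_z(v)=\lim\tfrac1N\log|\Psi(z)v|,\qquad\phi^*_z(v^*)=\lim\tfrac1N\log|v^*\Psi(z)^{-1}|.$$
By (\ref{wkbeq}), on a good disc,
\begin{equation}\label{max}
\phi_z=\max_i\big(h_i(z)+\nu_i\big),\qquad\phi_z^*=\max_i\big(-h_i(z)+\nu_i^*\big),
\end{equation}
where $\nu_i(v)=\lim\frac1N\log|(L_Nv)_i|$ and $\nu_i^*(v^*)=\lim\frac1N\log|(v^*L_N^{-1})_i|$. In particular $\phi_z(v)$ is subharmonic for $v\neq0$, and $2z\partial_z\phi_z(v)$ is almost everywhere a root of $\cP$.

\emph{Step 1: property (S3).} The degree bounds give $\phi_z(e_i)\leq\sigma_i(z)+C$ for $|z|\geq1$ and $0\leq i\leq r$. By (\ref{det}), lemma \ref{nondeg} and Cramer's rule, the dual basis satisfies $\phi^*_z(e_i^*)\leq C-\sigma_i(z)$. For $|z|\leq1$, the Schwarz lemma gives the same bounds for the second basis, with $a_i\log|z|$ in place of $\sigma_i$. Since $\phi_z(v)+\phi^*_z(v^*)\geq0$ whenever $v^*(v)\neq0$, property (S3) follows.

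\emph{Step 2: $\cP$ is a polynomial.} In the second basis, $\Psi$ is the product of an entire matrix of determinant $\pm e^{N\xi}D$ by $\diag(z^{Na_i})$. So the matrix
$$D(z)\,\Psi(e^\varepsilon z)\Psi(z)^{-1}/\|D\|$$
is entire. For small $\varepsilon\in\C$, by (\ref{wkbeq}), $\frac1N\log$ of its norm tends to $\max_i\re(\varepsilon y_i(z))+O(|\varepsilon|^2)$, uniformly on a given compact set avoiding $Z$. Apply the maximum principle in a large disc, and let $\varepsilon\to0$ in every direction. We find that the roots are bounded in this disc, so $\cP\in\C[z,y]$. Fact (F2), applied at $0$ to $\phi_z(e_i)-a_i\log|z|$, shows that $\cP(0,a_i)=0$ for $1\leq i\leq r+1$.

\emph{Step 3: behaviour at infinity.} Apply (F2) to $\phi_z(e_i)-\sigma_i(z)$. Some root of $\cP$ equals $2z\partial_z\sigma_i+o(1)$ along a sequence tending to $\infty$. As it is a Puiseux series, this holds in general. These $r+1$ behaviours are distinct, so each belongs to one root $y_i$, which is single-valued near $\infty$. We can take $h_i=\sigma_i+O(1/z)$.

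For a small constant $c$, all discs $B=B(z_0,c|z_0|)$ with $|z_0|$ large are good. Fix $i$, let $\psi=\phi_z(e_i)-h_i$ and $\gamma=\limsup_{z\to\infty}\psi$. On $B$, we have
$$\psi=\max_j\big(h_j-h_i+\nu_j(e_i)\big)\leq\gamma+o(1)\qquad(z_0\to\infty).$$
For $j\neq i$, $|y_j-y_i|$ is bounded below. Starting from any point of $\frac12B$, we can thus increase $h_j-h_i$ by a fixed $c'>0$ without leaving $B$. So the terms $j\neq i$ are at most $\gamma-c'+o(1)$ on $\frac12B$. By (F2), the mean of $\psi$ on $\frac12B$ tends to $\gamma$. Hence, for large $|z_0|$, the constant term $j=i$ is strictly the largest on $\frac12B$.

In (\ref{wkbeq}), the $i$-th exponential therefore dominates $\Psi e_i$ on $\frac12B$. This proves the second assertion of the proposition. Near $\infty$, the matrix $\Psi\diag(f_i)^{-1}$ thus has an invertible limit. This gives (S2), and also $\phi_z(e_i)+\phi^*_z(e_i^*)=0$ for large $|z|$.

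\emph{Step 4: property (S1).} By (\ref{max}) and lemma \ref{bracket}, $[\phi_z,\phi_z^*]$ is subharmonic. It is bounded above by step 1 and non-positive near $\infty$ by step 3. By (F1), it is non-positive everywhere. Let $\Lambda(z)=\lim\frac1N\log|\det\Psi(z)|$. Hadamard's inequality for $\Psi$ and for $\Psi^{-1}$, with part 3 of lemma \ref{bracket}, gives
\begin{equation}\label{sum}
\sum_i\phi_z(v_i)=\Lambda(z)\quad\text{whenever $(v_i)$ splits }\phi_z.
\end{equation}
Let $z_0$ be the centre of a good disc. Choose $z_\pm$ in this disc, on both sides of $z_0$ in a generic direction, such that each $(h_j-h_i)(z_0)$, $j\neq i$, lies strictly between the values $(h_j-h_i)(z_\pm)$. Take a basis $(v_i)$ which splits both $\phi_{z_+}$ and $\phi_{z_-}$. Expanding $\det(L_Nv_i)$, we can number it so that
$$\sum_i\big(h_i+\nu_i(v_i)\big)\geq\Lambda.$$
By (\ref{max}) and (\ref{sum}), we get $\phi_z(v_i)=h_i(z)+\nu_i(v_i)$ at $z=z_\pm$. So $h_j+\nu_j(v_i)\leq h_i+\nu_i(v_i)$ at $z_\pm$, and for $j\neq i$ this inequality is strict near $z_0$. There the $i$-th exponential dominates $\Psi v_i$. Hence $(v_i)$ splits $\phi_z$ near $z_0$, with weights $h_i+\nu_i(v_i)$.
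\end{pf}

\subsection{Tau functions}\label{tau}
\subsubsection{Link with Schur functions}
Let $H$ be the $L^2$ space of a circle $|z|=\rho$. It is the sum of the closed spans $H_+$ of the $z^k$, $k\geq0$, and $H_-$ of the $z^k$, $k<0$. Consider injective operators $w:H_+\to H$ with closed image, such that $\pr_+w-1$ is of trace class and $\pr_-w$ is compact. Their images $W$ form the Segal-Wilson Grassmannian, and $\pr_+:W\to H_+$ has index $0$. The tau function of $W$ is the entire function
\begin{equation}\label{deftau}
\tau_W(s)=\det\big(e^{\xi_s}\pr_+e^{-\xi_s}w\big),\qquad s\in\C^d.
\end{equation}
It is defined up to a non-zero constant factor. The following facts are in \cite[sections 3 and 8]{SW}.

\begin{Th}[G. Segal, G. Wilson]\label{sw}\
\begin{enumerate}
\item Let $H_\lambda$ be the closed span of the $z^k$ with $k\notin\{\lambda_j-j,\ j\geq1\}$. Then $e^{-\xi_T}H_\lambda$ is in the Grassmannian, with tau function $s_\lambda(T+s)$.
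\item If $W$ is in the Grassmannian and $|\zeta|<\rho$, then so is $(1-\zeta/z)^{-1}W$, with tau function $e^{-\xi_s(\zeta)}\tau_W(s)$.
\item The function $s_1\mapsto\tau_W(s_1,0,\ldots,0)$ is never identically zero.
\end{enumerate}
\end{Th}

\subsubsection{A compactness result}
\begin{Prop}\label{compact}
There are constants $\gamma_N\neq0$ and $g_{k,N}\to g_k(t)$ such that
$$\Theta_N(s)=\gamma_N\,s_\lambda(Nt^{(N)}+s)\exp\Big(-N\sum_{k=1}^dg_{k,N}s_k\Big)$$
converges locally uniformly on $\C^d$ to a function $\Theta$ with $\Theta(s_1,0,\ldots,0)\not\equiv0$.
\end{Prop}
\begin{pf}
Take $R$ as in proposition \ref{limit}, with $Z\subset\{|z|<R\}$, and $\rho=2R$. Rescale $Q$ so that $Q=\Qi\Qo$, where $\Qi$ is monic and carries the zeros $\zeta$ with $|\zeta|<R$, and $\Qo(0)=1$. Write $\deg\Qi=NP-j_0$.

On $|z|=R$, the quotient $\det\Psi/(f_0\cdots f_r)$ has a non-vanishing limit. By (\ref{det}), the winding number of $\det\Psi$ is at least $N(P+\sum b_i)$. That of $f_i$ is at most $Nb_i$ for $i\geq1$. So $j_0$ is bounded, hence constant along the ultrafilter. The polynomial $\Qo$ has at most $j_0$ zeros, which tend to $\infty$, so $\Qo\to1$. Also,
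$$g_{k,N}:=\frac1N\sum_{\Qi(\zeta)=0}\zeta^k=\frac1{2\pi i}\oint_{|z|=R}z^{k-1}\frac{\vartheta f_0}{f_0}\,dz\longrightarrow g_k(t).$$
Consider the space
$$W_N=\frac{z^{-j_0}}{\Qi}\,(\mathcal W\cap H_+)=\prod_{\Qi(\zeta)=0}(1-\zeta/z)^{-1}\cdot e^{-N\xi}H_\lambda.$$
By theorem \ref{sw}, its tau function is $\Theta_N$ up to a constant. We construct a convergent basis of $W_N$.

\emph{Vectors of high order.} On the annulus $R\leq|z|\leq3R$, define $\pi_0,\ldots,\pi_r$ by $\sum_j\pi_j\vartheta^jf_i=\delta_{i0}f_0$ for $0\leq i\leq r$. By proposition \ref{limit}, they are holomorphic and converge uniformly. For $k\geq K$, take the Laurent decomposition
$$z^{k+j_0}\pi_j/\Qo=\pi_j^++\pi_j^-,$$
with $\pi_j^+$ holomorphic in $|z|<3R$, and $\pi_j^-=O(1/z)$ holomorphic in $|z|>R$. Put $F_v=\sum_j\pi_j^+\vartheta^jf_v$. Then $F_i=O(z^{Na_i})$ at $0$ for $1\leq i\leq r+1$. For $1\leq i\leq r$, we have $F_i=-\sum\pi_j^-\vartheta^jf_i$ on the annulus, so $F_i$ is a polynomial of degree less than $Nb_i$. Hence $F_0e^{-N\xi}\in\mathcal W$, and $W_N$ contains
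$$\frac{z^{-j_0}F_0e^{-N\xi}}{\Qi}=z^k+\epsilon_k,\qquad\epsilon_k=-z^{-j_0}\sum_j\pi_j^-\,\Qo\frac{\vartheta^jf_0}{f_0}.$$
The function $\Qo\vartheta^jf_0/f_0$ is holomorphic for $|z|\geq R$ and is $O(z^{j_0+jd})$ at $\infty$. So $\epsilon_k\in z^KH_-$. On $|z|=2R$, each $\epsilon_k$ converges as $N\to\infty$, and $|\epsilon_k|\leq CR^k$ with $C$ independent of $k$.

\emph{Vectors of low order.} The projection $W_N\to z^KH_+$ has index $K$, and we have just shown that it is onto. Its kernel $E_N=W_N\cap z^KH_-$ thus has dimension $K$. An element of $E_N$ is $z^{-j_0}q/\Qi$, where $q\in\mathcal W$ is a polynomial of degree less than $NP+K$. The map attached to $q$ by (\ref{dec}) is a row. By Cramer's rule and (\ref{det}), this row is $\sum_{j\leq r}(B_j/D)\vartheta^jf$ for polynomials $B_j$ of degree at most $K$. So
$$\frac{z^{-j_0}q}{\Qi}=\frac{z^{-j_0}\Qo}{D}\sum_{j=0}^rB_j\frac{\vartheta^jf_0}{f_0}.$$
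If we normalise $D$ and the vector $(B_j)$ to have norm $1$, the right side converges uniformly on $|z|=2R$. Its limit is non-zero, because $y_0$ has degree $r+1$ over $\C(z)$ by lemma \ref{unique}. Hence every sequence of unit vectors of $E_N$ converges in $H$.

Let $w_N$ send $1,\ldots,z^{K-1}$ to an orthonormal basis of $E_N$, and $z^k$ to $z^k+\epsilon_k$ for $k\geq K$. Its image is $W_N$. Since $|\epsilon_k|\leq C2^{-k}|z^k|$ on the circle, there is an operator $w$ with $w_N-w\to0$ in trace norm. This $w$ is injective, and differs from the inclusion by an operator of trace class. By (\ref{deftau}), the tau functions converge locally uniformly to that of the image of $w$. We conclude by part 3 of theorem \ref{sw}.
\end{pf}

\subsection{Sharpness of the saddle point bound}
We return to ordinary limits, and write $M=N^2$ and $l=|J|$. The next statement makes no assumption on the zeros of the polynomials.

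\begin{Prop}\label{saddle}
Let $F_N=\sum c_N(\bk)t^\bk$ be polynomials in $l$ variables. Let $U$ be a plurisubharmonic function on $(\C^*)^l$ with locally Lipschitz gradient. Suppose that:
\begin{itemize}
\item $\frac1M\log|F_N|\leq U+o(1)$ locally uniformly;
\item every $t$ is the limit of points $t^{(N)}$ with $\frac1M\log|F_N(t^{(N)})|\to U(t)$.
\end{itemize}
Let $\bm$ be such that $f=U-\sum m_j\log|t_j|$ has compact sublevel sets, and let $c=\inf_\Gamma\max_\Gamma f$ over admissible cycles. Then, for every $\delta>0$,
$$\liminf_{N\to\infty}\frac1M\log\max_{|\bk/M-\bm|\leq\delta}|c_N(\bk)|\geq c.$$
\end{Prop}
\begin{pf}
We use the $\ell^1$ norm on multi-indices. Let $\Omega=\{f<c+3\}$. It lies in a polydisc of radius $R\geq1$; let $\mathbb D$ be the closed polydisc of radius $2R$. Fix $0<\varepsilon<\min(1,\delta)/20$.

\emph{Step 1: a generic perturbation.} Consider the points where $\nabla f$ is not differentiable or has a singular derivative. By Rademacher's theorem and the area formula, their image by $\nabla f$ has measure zero. So, for almost every complex linear form $\beta$, the function $f_1=f+\re\beta$ has an invertible Hessian at each critical point. Those in $\overline\Omega$ are finitely many, and $|\nabla f_1|$ is at least a constant times the distance to them. Adding to $\beta$ a small polynomial whose differential vanishes at these points, we keep the same non-degenerate critical points and make their values distinct. We arrange that $|\beta|\leq\varepsilon$ on $\mathbb D$.

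Let $c_1=\inf\max_\Gamma f_1$ over admissible cycles in $\Omega$. Then $|c_1-c|\leq\varepsilon$.

\emph{Step 2: a cycle through one saddle.} There is at most one critical point $t^0$ at the level $c_1$. If it exists, let $\Sigma$ be a small cube centred at $t^0$ in the negative eigenspace of the Hessian, so that $f_1<c_1$ on $\Sigma\setminus\{t^0\}$. Choose $0<\eta<1/2$ such that $[c_1-2\eta,c_1+2\eta]$ contains no critical value other than $c_1$, and $f_1<c_1-2\eta$ on $\partial\Sigma$.

With a cutoff at a small scale, replace $f_1$ near each critical point by its quadratic Taylor polynomial. This changes the gradient by a small multiple of the distance to the point. After smoothing elsewhere, we get a Morse function $f_2$ on $\Omega$ with the same critical points, values and Hessians. We can ask that $|f_2-f_1|\leq\eta/2$ and that $f_2<c_1$ on $\Sigma\setminus\{t^0\}$.

By Morse theory \cite[section 3]{Mi}, the group $H_l(\{f_2<c_1+\eta\},\{f_2<c_1-\eta\})$ is generated by $\Sigma$ if $t^0$ exists and has index $l$, and is zero otherwise. The first of these two sets contains an admissible cycle and the second does not. So $t^0$ exists, it has index $l$, and there is an admissible cycle
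\begin{equation}\label{cycle}
\kappa\,\Sigma+\Gamma',\qquad\kappa\neq0,\quad\Gamma'\subset\Omega,\quad f_1\leq c_1-\eta/2\text{ on }\Gamma'.
\end{equation}
As $f_1$ is plurisubharmonic, its Hessian is not negative definite on any complex line. Thus $\Sigma$ is totally real. There are complex affine coordinates $x$, centred at $t^0$, in which $\Sigma=[-1,1]^l$. If $\Sigma$ was chosen small enough, there are $\gamma,C>0$ with
\begin{equation}\label{quad}
f_1-c_1\leq\sum_j\big(-\gamma(\re x_j)^2+C(\im x_j)^2\big)\qquad\text{for }|x_j|\leq2.
\end{equation}

\emph{Step 3: a large Fourier coefficient.} Let $\bk^0=(\lfloor Mm_j\rfloor)_j$ and
$$G=e^{M(\beta-c_1)}F_N\prod_jt_j^{-k^0_j-1},\qquad\widehat G(\omega)=\int_\Sigma G\,e^{iM\omega\cdot x}dx.$$
Then $|G|\leq e^{M(f_1-c_1+o(1))}$ on $\Omega$. There are also points $x'\to0$ with $|G(x')|\geq e^{-o(M)}$. Choose $0<\alpha<C$ so small that $|\omega\cdot x|\leq\min(\varepsilon,\eta/4)$ on $\mathbb D$ for all $\omega\in[-\alpha,\alpha]^l$. We have
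\begin{equation}\label{fourier}
M^l\!\int_{[-\alpha,\alpha]^l}\!\widehat G(\omega)e^{-iM\omega\cdot x'}d\omega=\int_\Sigma G\prod_j\frac{e^{iM\alpha(x_j-x'_j)}-e^{-iM\alpha(x_j-x'_j)}}{i(x_j-x'_j)}\,dx.
\end{equation}
Let $h=\alpha/2C$. In each variable, move the segment to the path $s+ih(1-|s|)$, $s\in[-1,1]$. Then move the term with the second exponential to the conjugate path, picking up the residue at $x'_j$.

The term in which all the residues are taken is $(2\pi)^lG(x')$. In the other terms, use (\ref{quad}). A variable placed at $x'_j$ contributes $o(M)$ to the exponent. A variable on one of the two paths contributes at most
$$M\Big(-\gamma s^2-\tfrac12\alpha h(1-|s|)+o(1)\Big).$$
These terms are therefore exponentially small, and (\ref{fourier}) has modulus at least $e^{-o(M)}$. So there is $\omega\in[-\alpha,\alpha]^l$, depending on $N$, with $|\widehat G(\omega)|\geq e^{-o(M)}$.

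\emph{Step 4: back to the coefficients.} Integrate $Ge^{iM\omega\cdot x}dt$ over the cycle (\ref{cycle}). The part $\Gamma'$ contributes at most $e^{-M\eta/4+o(M)}$. So the integral, which equals the integral over the torus, has modulus at least $e^{-o(M)}$. Write $e^{M(\beta+i\omega\cdot x)}=\sum_{\bj\geq0}E_\bj t^\bj$. For large $N$, we obtain
\begin{equation}\label{conv}
\Big|\sum_\bj E_\bj\,c_N(\bk^0-\bj)\Big|\geq e^{M(c-2\varepsilon)}.
\end{equation}
Cauchy's inequality on $\mathbb D$ gives $|E_\bj|\leq e^{2\varepsilon M}(2R)^{-|\bj|}$. Integration over an admissible cycle on which $f<c+\varepsilon/2$ gives $|c_N(\bk^0-\bj)|\leq e^{M(c+\varepsilon)}R^{|\bj|}$.

The terms with $|\bj|>\delta M/2$ thus contribute at most $e^{M(c+4\varepsilon)}2^{-\delta M/2}$ to (\ref{conv}). This is negligible, since $\varepsilon<\delta/20$. There are polynomially many other terms, so one of them has $|c_N(\bk^0-\bj)|\geq e^{M(c-5\varepsilon)}$. Finally, let $\varepsilon\to0$.
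\end{pf}

\section{Proof of the main theorem}\label{sectiii}
We begin with definition-proposition \ref{defu} and theorem \ref{schur}. The spectral polynomial exists by proposition \ref{limit}. Its uniqueness and the expansion (\ref{y0}) come from lemma \ref{unique}.

Let $\varrho$ be a smooth radial probability density supported in the unit ball of $\C^d$, and put
$$u_N(t)=\frac1{N^2}\log\left|\frac{s_\lambda(Nt)}{s_\lambda(N,0,\ldots,0)}\right|,\qquad\bar u_N(t)=\int u_N(t+s/N)\varrho(s)\,ds.$$
Take any sequence $t^{(N)}$ in a compact subset of $\C^d\setminus\{0\}$ and any free ultrafilter, and let $t$ be the limit. With the notation of proposition \ref{compact},
$$\bar u_N(t^{(N)}+s/N)=\text{constant}+\frac1N\re\sum_kg_{k,N}s_k+\frac1{N^2}\big(\log|\Theta_N|*\varrho\big)(s).$$
The same formula holds for $u_N$ without the convolution, with the same constant. Since $\Theta\not\equiv0$, the functions $\log|\Theta_N|$ are bounded in $L^1_{loc}$. Moreover $\max_{|s|\leq1}|\Theta_N(s,0,\ldots,0)|$ has a non-zero limit. So, along the ultrafilter:
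\begin{itemize}
\item $2\,\partial\bar u_N/\partial t_k\,(t^{(N)})\to g_k(t)$;
\item the second derivatives of $\bar u_N$ at $t^{(N)}$ are bounded;
\item $\max_{|s|\leq1}u_N\big(t^{(N)}+(s/N,0,\ldots,0)\big)-\bar u_N(t^{(N)})\to0$.
\end{itemize}
The sequence and the ultrafilter are arbitrary, and $g_k(t)$ depends only on $t$. Hence the $g_k$ are continuous, and the three assertions hold locally uniformly, for ordinary limits.

As $s_\lambda(T_1,0,\ldots,0)$ is proportional to $T_1^n$, the third assertion gives $\bar u_N(1,0,\ldots,0)\to0$. So $\bar u_N$ converges in $C^1_{loc}$ to a function $u$ with the required value and derivatives. This function is unique because $\C^d\setminus\{0\}$ is connected. It is plurisubharmonic like the $\bar u_N$, and its gradient is locally Lipschitz by the second assertion. This proves definition-proposition \ref{defu} and theorem \ref{schur}.\\

We turn to the characters. For $t\in\C^J$, completed as in the definition of $U$, the Frobenius formula gives
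\begin{equation}\label{frob}
F_N(t):=\frac{s_\lambda(N,Nt_2,\ldots,Nt_d)}{s_\lambda(N,0,\ldots,0)}=\sum_\bk X_N(\bk)\prod_{j\in J}\frac{(N^2t_j)^{k_j}}{k_j!}.
\end{equation}
The homogeneity of $s_\lambda$ reads
\begin{equation}\label{hom}
u_N(\zeta t_1,\zeta^2t_2,\ldots,\zeta^dt_d)=u_N(t)+A\log|\zeta|,
\end{equation}
and $u$ satisfies the same identity. By theorem \ref{schur} and (\ref{hom}) with $\zeta=(1+s/N)^{-1}$, the polynomials $F_N$ and the function $U$ satisfy the two hypotheses of proposition \ref{saddle}.

Since $u$ is continuous away from $0$, homogeneity also gives
$$U(t)=A\max\Big(0,\ \max_{j\in J}\tfrac1j\log|t_j|\Big)+O(1).$$
Put $f_\bm=U-\sum m_j\log|t_j|$. Then $f_\bm\geq-C$ for all $\bm\in\Delta$, and $f_\bm$ has compact sublevel sets in $(\C^*)^J$ when $\bm$ is interior to $\Delta$. In particular, $c(\bm)=\inf_\Gamma\max_\Gamma f_\bm$ is finite.

The function $c$ is upper semicontinuous, as an infimum of continuous functions. Conversely, fix $\bm\in\Delta$ and $0<\varepsilon<1$. Every $\bm'\in\Delta$ close enough to $\bm$ can be written $(1-\varepsilon)\bm+\varepsilon\bm''$ with $\bm''\in\Delta$. Then $f_{\bm'}\geq(1-\varepsilon)f_\bm-C\varepsilon$, so $c(\bm')\geq(1-\varepsilon)c(\bm)-C\varepsilon$. Thus $c$ and $\Phi$ are continuous on $\Delta$.

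Let $c_N(\bk)$ be the coefficients of $F_N$. If $\bk_N/N^2\to\bm$, Cauchy's formula on an arbitrary admissible cycle gives
$$\limsup N^{-2}\log|c_N(\bk_N)|\leq c(\bm).$$
By compactness of $\Delta$ and continuity of $c$, we have $N^{-2}\log|c_N(\bk)|\leq c(\bk/N^2)+o(1)$ uniformly in $\bk$.

For interior $\bm$, apply proposition \ref{saddle} with $\delta$ tending slowly to $0$. It gives a sequence $\bk_N$ with $\bk_N/N^2\to\bm$ and $N^{-2}\log|c_N(\bk_N)|\to c(\bm)$. The continuity of $c$ and a diagonal argument extend this to the boundary of $\Delta$.

Finally, by (\ref{frob}) and Stirling's formula, with $\bm=\bk/N^2$,
$$|X_N(\bk)|=|c_N(\bk)|\exp\Big(N^2\sum_{j\in J}m_j\log\frac{m_j}e+O(\log N)\Big).$$
Both assertions of theorem \ref{mainth} now follow from the definition (\ref{phi}).

\end{document}
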